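# Hard word problems for two-state, reversible and solvable automaton groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wächter and Weiß constructed an automaton group over a binary alphabet with PSPACE-complete word problem and EXPSPACE-complete compressed word problem. We determine the worst-case complexity exactly: the word problem can be complete for nondeterministic linear space under reductions of linear length. This happens for a reversible automaton with two letters, and also for an automaton with two states. We also construct a solvable automaton group of derived length three with PSPACE-complete word problem and EXPSPACE-complete compressed word problem. The space bound, the number of states and the derived length are each optimal.

## 1. Introduction

### Previous results

Steinberg [St] observed that the word problem of an automaton group is in NSPACE($n$), and conjectured that it can be PSPACE-complete. D'Angeli, Rodaro and Wächter [DRW] proved this for semigroups, and for groups with an additional rational constraint. Wächter and Weiß [WW] proved the conjecture. Their automaton has two letters, and the compressed word problem of its group is EXPSPACE-complete.

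To my knowledge, these are still the strongest lower bounds for a fixed automaton group. Later hardness results concern easier subclasses, such as the Grigorchuk group [BFLW] and the uniform problem for finitary automata [KW]. The construction in [WW] has three limitations.

* It turns a computation in space $s$ into a word of length $\Omega(s^3)$. The resulting space lower bound is about $n^{1/3}$, against the upper bound $O(n)$.
* Its number of states grows with the size of the simulated Turing machine.
* It needs nontrivial balanced commutators of every depth, so its groups cannot be solvable.

Hardness for solvable groups is known in other settings. There are residually finite groups of derived length three with arbitrarily hard decidable word problem [KMS]. Length and diameter problems for finite solvable permutation groups are PSPACE-complete [LT]. Neither result provides an automaton group with a hard word problem.

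### New results

All reductions are logspace many-one reductions. A reduction is *linear* if its output has length $O(n)$ on inputs of length $n$. In the *compressed word problem*, the input word is given by a straight-line program. The *power word problem* [LW] is the special case of inputs $w_1^{n_1}\cdots w_k^{n_k}$ with binary exponents. An automaton is *reversible* if every input letter induces a permutation of its states.

**Theorem 1.** There is an invertible automaton of each of the following three kinds:

* (a) it has two states;
* (b) it is reversible and has two letters;
* (c) it generates a solvable group of derived length at most four,

whose group has the following properties. Its word problem is PSPACE-complete, and is complete for NSPACE($n$) under linear reductions. Its power word problem, and hence its compressed word problem, is EXPSPACE-complete.

Part (b) implies both main theorems of [WW]. Part (a) is optimal, since a one-state automaton generates a finite cyclic group. The linear reductions close the gap between the upper and lower space bounds.

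**Corollary 2.** For each group in Theorem 1, the word problem is not in NSPACE($s(n)$) for any $s(n)=o(n)$. It is in DSPACE($n$) if and only if DSPACE($n$) = NSPACE($n$). The word problem of every automaton group has a linear reduction to it.

**Theorem 3.** There is a solvable automaton group of derived length three with PSPACE-complete word problem and EXPSPACE-complete compressed word problem. It embeds in the group of a reversible automaton with two letters. No finitely generated group of derived length at most two has a PSPACE-hard word problem.

Several ingredients come from earlier work. As in [DRW, WW], the group acts on words that encode computations. As in [Ba, WW], commutators serve as conjunctions, but we nest them only to depth two. Section 3 uses the lamplighter automaton [GZ] in its power series form [SS]. Section 6 uses Kozen's column-by-column verification [Ko] and a commutative variant of the counters in [DRW].

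## 2. Preliminaries

An *automaton* is a finite, complete, deterministic letter-to-letter transducer. All our automata are *invertible*: each state induces a permutation of the alphabet $\Sigma$. The states of an automaton $\mathcal A$ then act as permutations of $\Sigma^*$ and generate the *automaton group* $G(\mathcal A)$.

**Groups act on the right**, so products are applied from left to right. We put $[g,h]=g^{-1}h^{-1}gh$. The *section* $g|_v$ is defined by $(vv')\cdot g=(v\cdot g)(v'\cdot g|_v)$. Positions in words are numbered from $0$.

**Upper bounds.** A section of a product of $n$ states and inverse states is again such a product. To verify that an element is nontrivial, one guesses letters one at a time, storing only the current section, until a letter is moved [St]. Nondeterministic space is closed under complement [Im, Sz], so the word problem is in NSPACE($n$) $\subseteq$ PSPACE. Decompressing puts the compressed and power word problems in EXPSPACE. It remains to prove lower bounds.

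**A universal problem.** Fix a universal nondeterministic one-tape Turing machine $U$ that simulates each machine with constant-factor space overhead. We run it on a finite tape that the head cannot leave. Configurations are words over a finite alphabet $\Gamma$, with the state recorded in the scanned cell. The step relation $\vdash$ preserves length and is a regular language over $\Gamma\times\Gamma$.

An *instance* is a pair $(w,N)$, where $w$ is an input word and $N\ge |w|+4$ is a power of two. Its initial configuration is
$$\gamma_0=\triangleright\, w\,\square^{N-|w|-2}.$$
Here $\square$ is the blank, and $\triangleright$ is a left end marker scanned in the initial state, which is not accepting. The instance is *positive* if an accepting configuration is reachable from $\gamma_0$.

**Lemma 4.** Let $G$ be a finitely generated group. Suppose each instance is assigned a word $W$ in the generators and their inverses, such that $W\ne1$ in $G$ exactly when the instance is positive.

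1. If $W$ is computable in space $O(\log N)$, the word problem is PSPACE-hard. If also $|W|=O(N)$, it is hard for NSPACE($n$) under linear reductions.
2. If a power word, or a straight-line program, for $W$ is logspace computable from $w$ and the binary expansion of $N$, then the corresponding word problem is EXPSPACE-hard.

*Proof.* All three classes are closed under complement. Given a language in one of them, take a machine that accepts its complement in space $s(n)\ge n+1$, where $s$ is linear, polynomial or exponential. Given an input $v$, let $w$ be the code of this machine followed by a letterwise encoding of $v$. Let $N$ be the least power of two above $Cs(|v|)$, for a sufficiently large constant $C$. Then $W=1$ exactly when $v$ is in the language. ∎

Put $\Delta=\Gamma\sqcup\{\#\}$ and $u=\#\gamma_0$, so that $|u|=N$. Let $R\subseteq(\Delta\times\Delta)^*$ consist of the pairs
$$(z,x)=(\#\gamma'_1\#\cdots\#\gamma'_T\#,\ \ \#\gamma_1\#\cdots\#\gamma_T\#)$$
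with $T\ge1$, with $\gamma'_i\vdash\gamma_i$ for all $i$, and with $\gamma_T$ accepting. The language $R$ is regular and does not depend on the instance.

**Lemma 5.** The instance is positive if and only if there is $(z,x)\in R$ such that $z$ is a prefix of $ux$. For such a pair, $z_i=\#$ exactly when $N\mid i$.

*Proof.* We have $ux=\#\gamma_0\#\gamma_1\cdots\#\gamma_T\#$. Hence $z$ is a prefix of $ux$ exactly when $\gamma'_i=\gamma_{i-1}$ for all $i$. Such pairs correspond to accepting computations from $\gamma_0$, and all their configurations have length $N-1$. ∎

## 3. A single commutator

The prefix condition in Lemma 5 is the linear equation $z=u+X^Nx$ between truncated power series. In characteristic two, $(1+X)^N=1+X^N$. We use this identity to test the equation with a word of length $O(N)$.

Fix a deterministic finite acceptor $D$ for $R$. Choose $V=\mathbb F_2^d$ large enough to identify $\Delta$ with a subset of $V$ in which $\square=0$. Also identify the state set of $D$ with a subset of $V$ in which the initial state is $0$.

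Let $\Lambda=V^4$. Call $(x,y,p,r)\in\Lambda$ a *tile* if $D$ has a transition from $p+r$ to $p$ labelled $(x+y,x)$. A tile is *final* if $p$ is accepting. Identify a word $v_0\cdots v_{n-1}$ over $V$ with $\sum v_iX^i$ modulo $X^n$. A word over $\Lambda$ is then a quadruple $(x,y,p,r)$ of truncated series.

**Lemma 6.** The instance is positive if and only if some nonempty word over $\Lambda$, of length $n$ say, satisfies both of the following conditions.

* (I) All its letters are tiles, and the last is final.
* (II) $y=(1+X)^Nx+u$ and $r=(1+X)p$ modulo $X^n$.

*Proof.* Put $z=x+y$. Since $N$ is a power of two, (II) says that $z=u+X^Nx$ and $p+r=Xp$. The first equation says that $z$ is a prefix of $ux$. Given (I), the second says that the transitions form a run of $D$ from its initial state. So the words satisfying (I) and (II) encode exactly the pairs in Lemma 5, together with their accepting runs. ∎

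Let $O=\mathbb Z/16$, with the permutations $\alpha:o\mapsto-o$ and $\beta:o\mapsto1-o$. They generate a dihedral group. The product $\alpha\beta$ adds $1$, and conjugation by $\alpha$ or $\beta$ inverts translations. Thus
$$[\alpha,\beta]:o\mapsto o+2,\qquad [[[\alpha,\beta],\alpha],\beta]:o\mapsto o+8. \tag{1}$$

**The automaton $\mathcal A$.** Its alphabet is $\Sigma=\Lambda\times O$. It is the disjoint union of the following $2d+2$ two-state automata. Entries of a letter that are not mentioned stay unchanged.

* For each of the $2d$ bit tracks $\tau$ of $x$ and $p$, there are states $\ell_{\tau,0}$ and $\ell_{\tau,1}$. When $\ell_{\tau,s}$ reads the bit $f$ on track $\tau$, it replaces it by $f+s$ and moves to $\ell_{\tau,f}$. It therefore acts on that track by $f(X)\mapsto(1+X)f(X)+s$.
* There is a state $a$, paired with an identity state. On a tile it stays in $a$, and applies $\alpha$ to the $O$-entry if the tile is final. On any other letter it moves to the identity state.
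* There is a state $b$, paired with an identity state. On a letter with $x=y$ and $p=r$, it stays in $b$ and applies $\beta$ to the $O$-entry. On any other letter it moves to the identity state.

We will use the following property.

> (∗) The next state, the $\Lambda$-entry of the output, and the permutation applied to the $O$-entry depend only on the current state and the $\Lambda$-entry of the input.

In particular, $G(\mathcal A)$ acts on $\Lambda^*$. The image of this action is metabelian, since it acts on each bit track by affine maps over a commutative ring. The kernel embeds in a direct power of the dihedral group $\langle\alpha,\beta\rangle$, so it is also metabelian. Hence $G(\mathcal A)$ has derived length at most four.

**The reduction.** Since $\square=0$, the polynomial $u$ has degree at most $m=|w|+1$. Write
$$u=\sum_{j=0}^m s_j(1+X)^j,\qquad s_j=\sum_{i=j}^m\binom ij u_i\in V .$$
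The $s_j$ are logspace computable, because $\binom ij$ is odd exactly when each binary digit of $j$ is at most the corresponding digit of $i$.

For a bit track $\tau$ of $x$, let $s_j(\tau)$ be the corresponding coordinate of $s_j$, and put
$$g_\tau=\ell_{\tau,0}^{\,N-m-1}\,\ell_{\tau,s_m(\tau)}\cdots\ell_{\tau,s_0(\tau)} .$$
For a bit track $\tau$ of $p$, put $g_\tau=\ell_{\tau,0}$. Let $g$ be the product of all the $g_\tau$. It has length $d(N+1)$, and by Horner's rule it acts as
$$(x,y,p,r)\mapsto\big((1+X)^Nx+u,\ y,\ (1+X)p,\ r\big).$$

Put $b'=gbg^{-1}$. The definitions give the following description.

> (∗∗) Both $a$ and $b'$ fix all $\Lambda$-entries. At position $j$, the element $a$ applies $\alpha$ if the $\Lambda$-entries at positions $0,\dots,j$ satisfy (I), and $b'$ applies $\beta$ if they satisfy (II). Otherwise each applies the identity there.

Define
$$W_1=[a,\ gbg^{-1}].$$
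By (1) and (∗∗), $W_1$ adds $2$ at position $j$ if both conditions hold there, and otherwise does nothing there. By Lemma 6, $W_1\ne1$ exactly when the instance is positive.

The word $W_1$ has length $O(N)$, and the formulas above give a power word for it. Both are computable as Lemma 4 requires. This proves **Theorem 1(c)**. ∎

## 4. Two states

We let each letter carry a *phase*, which tells the two states which automaton to imitate. Input words can have unintended phases, and we use a commutator to cancel all effects of these.

Write the components of $\mathcal A$ as $\mathcal M_1,\dots,\mathcal M_k$, and number the states of each by $0$ and $1$. Let $\Xi=\Sigma\times\Sigma$, and call its two factors *registers*. Put $K=6k+3$.

The *switch* for a permutation $\pi$ of $\Xi$ is the automaton with states $0,1$ that never changes state, copies letters in state $0$, and applies $\pi$ to every letter in state $1$. The *eraser* has states $0,1$, copies every letter, and always moves to state $0$.

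To each $c\in\{0,\dots,K-1\}$ assign a two-state automaton over $\Xi$, called *role $c$*:

| $c$ | role $c$ |
|---|---|
| $0$ | the switch for $\alpha$ on the $O$-entry of the first register |
| $1$ | the switch for $\beta$ on the $O$-entry of the first register |
| $6j-3$ and $6j+1$, for $1\le j\le k$ | the switch for exchanging the registers |
| $6j-1$, for $1\le j\le k$ | $\mathcal M_j$ acting on the second register |
| $2,4,\dots,K-1$ | the eraser |

For every $c\ne0$, at least one of the roles $c$ and $c+1$ is the eraser.

**The automaton $\mathcal T$.** It has states $q_0,q_1$ and alphabet $\mathbb Z/K\times\Xi$. The first entry of a letter is its phase. If role $c$, in state $s$ with input $\xi$, outputs $\xi'$ and moves to $s'$, then $\mathcal T$ has the transition
$$q_s\xrightarrow{\ (c,\xi)\,/\,(c+1,\xi')\ }q_{s'} .$$
This automaton is invertible. Let $P\le G(\mathcal T)$ be the subgroup of elements that preserve all phases. Call a word *aligned* if all its phases are $0$.

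**Step 1: simulation on aligned words.** On an aligned word, $q_{s_0}q_{s_1}\cdots q_{s_{K-1}}$ applies the roles $0,\dots,K-1$ in order, starting role $c$ in state $s_c$.

Let $q$ be state $s$ of $\mathcal M_j$. Define $\hat q\in P$ to be the above product with
$$(s_{6j-3},s_{6j-1},s_{6j+1})=(1,s,1)$$
and all other $s_c=0$. The registers are exchanged only around role $6j-1$. So on aligned words $\hat q$ acts on the two registers separately, and it acts on the first as $q$. Extend $q\mapsto\hat q$ to words in the states and their inverses by substitution.

**Step 2: an element that stops at the first nonzero phase.** Define elements of $P$ by
$$A=q_1q_0^{-1},\qquad B=q_0Aq_0^{-1},\qquad C=[A,B].$$
Roles $0$ and $1$ never change state. Thus, on a letter of phase $0$, the element $A$ applies $\alpha$ in the first register and has section $A$. Likewise $B$ applies $\beta$ and has section $B$. So $C$ applies $[\alpha,\beta]$ and has section $C$.

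Now consider the set of words whose first letter has a given phase $c\ne0$. It is invariant under $A$ and $B$. If role $c$ is the eraser, then $A$ fixes the first letter and has section $q_0q_0^{-1}=1$, so $A$ fixes this set pointwise. If role $c+1$ is the eraser, the same holds for $B$. In both cases $C$ fixes the set pointwise.

By induction on length, $C$ applies $[\alpha,\beta]$ in the first register throughout the longest aligned prefix of a word, and changes nothing else.

**Step 3: a normal subgroup.** The *skeleton* of a word is obtained by deleting all its $O$-entries. By (∗), each of $q_0,q_1$ induces a permutation of skeletons. At each position, it applies to the pair of $O$-entries a permutation that depends only on the skeleton of the word. This property passes to products and inverses, so it holds throughout $G(\mathcal T)$.

Let $Z\le P$ consist of the elements that change nothing except $O$-entries in the longest aligned prefix. Then $C\in Z$. We claim that $Z$ is normal in $P$.

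Let $h\in P$ and $f\in Z$, and apply $hfh^{-1}$ to a word. The element $h$ preserves the length of the longest aligned prefix. Then $f$ preserves the skeleton and all letters after that prefix. Hence $h^{-1}$ restores the original skeleton, and at each position it applies the inverse of the permutation that $h$ applied there. All letters after the prefix are therefore restored, so $hfh^{-1}\in Z$.

**Step 4: the reduction.** With $g$ as in Section 3, put
$$W_2=\big[[C,\hat a],\ \hat g\,\hat b\,\hat g^{-1}\big].$$
By Step 3, $W_2\in Z$. So $W_2=1$ if and only if it fixes all aligned words.

On aligned words, all the factors act on the two registers separately. The element $C$ is trivial on the second register, and therefore so is $W_2$. On the first register, (1) and (∗∗) show that $W_2$ adds $8$ at each position where both (I) and (II) hold, and does nothing elsewhere.

Thus $W_2\ne1$ exactly when the instance is positive. Substituting fixed words for generators preserves linear length and power words, so Lemma 4 proves **Theorem 1(a)**. ∎

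## 5. Reversible automata with two letters

**Proposition 7.** Let $\mathcal M$ be an invertible automaton such that the permutations of the alphabet induced by its states generate a $2$-group. Then $G(\mathcal M)$ embeds in the group of an invertible reversible automaton over $\{0,1\}$.

*Proof.* We modify the automaton in four steps.

*Making it strongly connected.* Add an identity state $e$. Add at least as many new letters as there are states, so that the alphabet has size $2^k$ for some $k\ge1$. Choose a surjection $\rho$ from the new letters onto the states. On a new letter $y$, let every state output $y$ and move to $\rho(y)$. The resulting automaton is strongly connected. Write $\tilde q$ for its state corresponding to $q$.

The element $\tilde q\,\tilde e^{-1}$ acts as $q$ on the part of a word before the first new letter. It fixes the rest, because that letter sends $\tilde q$ and $\tilde e$ to the same state. These elements therefore generate a copy of $G(\mathcal M)$.

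*Making it binary.* Consider the permutations of $\{0,1\}^k$ whose $i$-th output bit depends only on the first $i$ input bits, for every $i$. They form a Sylow $2$-subgroup of the symmetric group. By Sylow's theorem, we can identify the alphabet with $\{0,1\}^k$ so that every state induces such a permutation.

Now read each letter bit by bit, using states $(\tilde q,v)$, where $v$ is the part of the current letter already read and $|v|<k$. This gives a strongly connected invertible binary automaton. Its states $(\tilde q,\varepsilon)$ generate a copy of the previous group.

*Making all in-degrees equal to two.* Let $m_{pq}$ be the number of transitions from $p$ to $q$ in this binary automaton. The matrix $(m_{pq})$ is irreducible with row sums $2$. By the Perron–Frobenius theorem, its left eigenspace for the eigenvalue $2$ is spanned by a positive vector, which we may take to be integral. So there are positive integers $n_q$ with $\sum_p n_pm_{pq}=2n_q$.

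Replace each state $q$ by $n_q$ copies, each with the same two outgoing labels as $q$. Exactly $2n_q$ transitions must then lead to copies of $q$. Send two to each copy. Every copy acts as the original state did, and every state now has in-degree and out-degree two.

*Factoring the states.* Form the bipartite multigraph with a source vertex and a target vertex for each state, and an edge for each transition. It is $2$-regular, so it is a union of even cycles. Colour its edges alternately with $0$ and $1$. Each state then has one incoming and one outgoing transition of each colour.

Take two copies $p',p''$ of each state $p$. For each transition $p\xrightarrow{x/y}q$ of colour $c$, introduce the transitions
$$p'\xrightarrow{c/x}q',\qquad p''\xrightarrow{c/y}q''.$$
By the choice of colouring, the resulting automaton is complete, deterministic and reversible. It is invertible because the two transitions leaving $p$ have distinct inputs and distinct outputs.

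For a path starting at $p$, the map $(p')^{-1}$ sends its input word to its colour sequence, and $p''$ sends the colour sequence to its output word. Hence $p=(p')^{-1}p''$, and the new group contains the previous one. ∎

The states of $\mathcal A$ act on $\Sigma$ by translations of $\Lambda=\mathbb F_2^{4d}$, or by applying to $O$ an element of $\langle\alpha,\beta\rangle$ chosen according to the $\Lambda$-entry. These permutations lie in the $2$-group $\langle\alpha,\beta\rangle\wr\mathbb F_2^{4d}$. So Proposition 7 applies. Replacing each generator in $W_1$ by a fixed word for its image and applying Lemma 4 proves **Theorem 1(b)**. ∎

*Proof of Corollary 2.* Composing a linear reduction with an algorithm using space $s$ takes space $O(\log n+\max_{m\le Cn}s(m))$ for some constant $C$, and preserves determinism. This bound is $o(n)$ if $s(n)=o(n)$, and $O(n)$ if $s(n)=O(n)$. By the nondeterministic space hierarchy theorem, some language in NSPACE($n$) is not accepted in space $o(n)$. The first two claims follow. The last holds because every automaton group has its word problem in NSPACE($n$). ∎

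## 6. Derived length three

The lamplighter automaton already generates a group of derived length two, so Theorem 3 needs a different construction. We use three levels of binary additions. The first level selects a column of the computation. The second counts failed tests. The third detects, by cancellation, whether this count is zero.

### 6.1 Registers

The alphabet is the disjoint union of the set $\Delta\times\Delta$ of *symbols* and four kinds of *digits*. *Address*, *flag* and *output* digits each form a copy of $\{0,1\}$. *Double* digits form a copy of $\{0,1\}^2$.

The *shape* of a word is obtained by replacing each digit by its kind and keeping the symbols. A maximal run of $m$ digits of one kind is a *register*. It holds an element of $\mathbb Z/2^m$, least significant bit first. A run of double digits holds two registers of the same length, called a *ruler* and a *counter*.

Addresses and rulers have *level 1*, counters and flags have *level 2*, and outputs have *level 3*. The words of a fixed shape correspond to the triples $(v_1,v_2,v_3)$, where $v_i$ lists the values of the registers of level $i$.

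Call a permutation of the set of words *layered* if it preserves shapes and acts on each shape as
$$(v_1,v_2,v_3)\mapsto\big(v_1+\theta_1,\ v_2+\theta_2(v_1),\ v_3+\theta_3(v_1,v_2)\big)$$
for some constant $\theta_1$ and functions $\theta_2,\theta_3$. The layered permutations form a group. Its first derived subgroup fixes $v_1$. Its second derived subgroup fixes $v_1$ and $v_2$, and is therefore abelian. So this group has derived length at most three.

### 6.2 Tests

A *certificate* is any word consisting of symbols and address digits. It is *well formed* if it is a nonempty sequence of *cells*, where cell $i$ is a nonempty address followed by one symbol $(z_i,x_i)$. Write $\omega t^j$ for the certificate obtained from $\omega$ by subtracting $j$ from every address.

Let $T_*$ be the set of well-formed certificates such that $(z,x)\in R$ and the cells with address $0$ are exactly those with $z_i=\#$.

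For $\delta\in\Delta$, let $T_\delta$ be the set of well-formed certificates that satisfy the following conditions.

1. Cell $0$ has address $0$ if and only if $\delta=\#$.
2. For consecutive cells $i$ and $i+1$, cell $i$ has address $0$ if and only if cell $i+1$ has address $1$.
3. The first cell $i$ with address $0$, if there is one, has $z_i=\delta$.
4. If cell $i$ has address $0$ and $i'$ is the next cell with address $0$, then $z_{i'}=x_i$.

These finitely many languages are regular, since the addresses $0$ and $1$ are written as $0^+$ and $10^*$.

**Lemma 8.** The instance is positive if and only if some certificate $\omega$ passes all of the following $N+2$ tests:
$$\omega\in T_*,\qquad \omega t^N\in T_*,\qquad \omega t^j\in T_{u_j}\quad(0\le j<N).$$

*Proof.* Suppose the instance is positive, and take $(z,x)$ as in Lemma 5. Give cell $i$ the address $i\bmod N$, written with $\log_2N$ digits. In $\omega t^j$, the cells with address $0$ are those with $i\equiv j\pmod N$. All the tests pass, by Lemma 5 and because $u_j=\#$ exactly when $j=0$.

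Conversely, suppose $\omega$ passes all the tests. Call a cell *$j$-marked* if its address in $\omega t^j$ is $0$. The two tests for $T_*$ show that a cell is $0$-marked if and only if it is $N$-marked. For $0\le j<N$, condition 1 shows that cell $0$ is $j$-marked if and only if $j=0$. Condition 2 shows that cell $i$ is $j$-marked if and only if cell $i+1$ is $(j+1)$-marked.

By induction on $i$, it follows that for $0\le j<N$, cell $i$ is $j$-marked exactly when $i\equiv j\pmod N$. Conditions 3 and 4 now give $z_j=u_j$ for $j<N$ and $z_{i+N}=x_i$, whenever these cells exist. So $z$ is a prefix of $ux$. Since $(z,x)\in R$, Lemma 5 applies. ∎

### 6.3 The automaton

Parse an arbitrary word as $\omega\kappa\varphi\zeta\eta$. Here $\omega$ is the longest prefix that is a certificate. The factors $\kappa$, $\varphi$ and $\zeta$ are, in turn, the longest following runs of double, flag and output digits. The remainder is $\eta$. Any factor may be empty, and we regard an empty run as holding the only element of $\mathbb Z/1$.

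Put $m=|\kappa|$. Let $r,c\in\mathbb Z/2^m$ be the ruler and counter in $\kappa$, and let $f$ and $o$ be the values of $\varphi$ and $\zeta$. Define the following transformations. Each leaves unchanged everything that is not mentioned.

| transformation | action |
|---|---|
| $t$ | subtract $1$ from $r$ and from every address in $\omega$ |
| $\lambda$ | add $1$ to $c$ |
| $e_\delta$, for $\delta\in\Delta\cup\{*\}$ | add $1$ to $c$ if $\omega\notin T_\delta$ |
| $h$ | add $1$ to $f$ if $r=0$ |
| $\sigma$ | add $1$ to $o$ if $r=0$, $c=0$ and $f=0$ |

Each is computed by a finite invertible automaton. Indeed, adding $\pm1$ needs one carry bit, and every condition is a regular property of the input that precedes the register being changed. Let $\mathcal S$ be the automaton whose states are all the sections of these transformations.

**Lemma 9.** Every state of $\mathcal S$ is layered. Hence $G(\mathcal S)$ has derived length at most three.

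*Proof.* Each transformation in the table preserves shapes. It adds to each register an integer that depends only on the shape and on registers of lower level lying entirely to its left.

Consider its section at a fixed word $v$, acting on words $v'$ of a fixed shape. The shape of $vv'$ is then fixed too. Every register of $v'$ is a register of $vv'$, except that the first run of $v'$ may continue the last run of $v$.

For a register in such a continued run, both its low digits and the integer added to it are determined by $v$ and the shape. Its high digits, which lie in $v'$, therefore receive a constant carry or borrow.

For every other register of $v'$, the integer added depends only on registers of $vv'$ of lower level. These are determined by $v$ and the registers of $v'$ of lower level. So the section is layered. ∎

### 6.4 The reduction

Let $F(\omega)$ be the number of tests in Lemma 8 that $\omega$ fails, and put $M=2N$. Since $N\ge4$, we have $0\le F(\omega)\le N+2<M$. Define
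$$E=e_*\,(e_{u_0}t)(e_{u_1}t)\cdots(e_{u_{N-1}}t)\,e_*\,t^{-N},$$
$$Y=\big[[\sigma,\ t^Mht^{-M}],\ \lambda^N\big],\qquad W_3=(YE)^ME^{-M}.$$
The element $E$ adds $F(\omega)$ to $c$ and changes nothing else.

**Lemma 10.** $W_3\ne1$ if and only if $F(\omega)=0$ for some certificate $\omega$.

*Proof.* Write $\mathbf 1_{\{\cdot\}}$ for the indicator of a condition. Equations involving a register are read modulo its size.

Suppose an element $H$ adds $\psi(v)$ to $o$ and changes nothing else, where $\psi$ is a function of the word $v$ that does not depend on $o$. Suppose an element $J$ neither changes nor depends on $o$. Then $[H,J]$ adds $\psi(v\cdot J^{-1})-\psi(v)$ to $o$ and changes nothing else.

The element $t^Mht^{-M}$ adds $\mathbf 1_{\{r=M\}}$ to $f$. When $r=0$, the condition $r=M$ means that $2^m\mid M$. So $[\sigma,t^Mht^{-M}]$ adds
$$\mathbf 1_{\{r=0\}}\,\mathbf 1_{\{2^m\mid M\}}\,\big(\mathbf 1_{\{f=1\}}-\mathbf 1_{\{f=0\}}\big)\,\mathbf 1_{\{c=0\}}$$
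to $o$. Taking the commutator with $\lambda^N$ replaces the last factor by $\mathbf 1_{\{c=N\}}-\mathbf 1_{\{c=0\}}$. This difference vanishes if $2^m\mid N$. As $M=2N$, the element $Y$ therefore adds
$$\epsilon\cdot\big(\mathbf 1_{\{c=N\}}-\mathbf 1_{\{c=0\}}\big),\qquad\text{where }\ \epsilon=\mathbf 1_{\{r=0\}}\,\mathbf 1_{\{2^m=M\}}\,\big(\mathbf 1_{\{f=1\}}-\mathbf 1_{\{f=0\}}\big).$$

We have $W_3=\prod_{i=0}^{M-1}E^iYE^{-i}$. So, with $F=F(\omega)$, the element $W_3$ changes only $o$, and adds to it
$$\epsilon\sum_{i=0}^{M-1}\big(\mathbf 1_{\{c+iF=N\}}-\mathbf 1_{\{c+iF=0\}}\big). \tag{2}$$
This vanishes unless $2^m=M$, so assume that $2^m=M$.

If $0<F<M$, then $F$ generates a nontrivial subgroup of the cyclic $2$-group $\mathbb Z/M$. Every such subgroup contains $M/2=N$. The multiset $\{c+iF: i\in\mathbb Z/M\}$ is therefore invariant under adding $N$. It contains $0$ and $N$ equally often, so (2) is zero.

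If $F(\omega)=0$, follow $\omega$ by $m=\log_2M$ double digits with $r=c=0$, then one flag digit $0$, then $m+1$ output digits. On this word, (2) equals $M$, which is nonzero modulo $2^{m+1}$. So $W_3\neq1$. ∎

*Proof of Theorem 3.* By Lemmas 8 and 10, $W_3\ne1$ exactly when the instance is positive. The word $W_3$ has length $O(N^2)$ and is computable in space $O(\log N)$.

The last $N-|w|-2$ factors $e_{u_j}t$ of $E$ all equal $e_\square t$. Repeated squaring therefore gives a straight-line program for $W_3$ with $O(|w|+\log N)$ rules. It is logspace computable from $w$ and the binary expansion of $N$. Lemma 4 gives both hardness statements, and Lemma 9 bounds the derived length by three.

On words of length one, every register has order two, so the layered permutations induce a $2$-group on the alphabet. Proposition 7 gives the embedding.

Finally, every finitely generated metabelian group embeds in a finite direct product of linear groups over fields [We]. Every finitely generated linear group has its word problem in logarithmic space [LZ, Si]. So the same holds for finitely generated metabelian groups. By the space hierarchy theorem, their word problems are not PSPACE-hard under logspace reductions. In particular, $G(\mathcal S)$ has derived length exactly three. ∎

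## 7. Scope

The optimal parameters above are attained by different automata. The automaton $\mathcal S$ has a large alphabet, and we do not claim that the binary automaton group containing $G(\mathcal S)$ is solvable. The reduction for derived length three has quadratic length. We leave open whether it can be made linear, and whether a bireversible automaton can generate a group with PSPACE-complete word problem.
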